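# Operator splitting for premixed flames with arbitrary time steps. A Zeldovich–Frank-Kamenetskii formula for the numerical flame, and schemes that are accurate uniformly in the stiffness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what a splitting scheme computes when it is applied to a premixed flame whose chemistry is not resolved in time. For the equidiffusional model with a thin reaction zone, a scheme with time step $\tau$ and reaction substep $R$ behaves like a flame with burning velocity
$$p_R=\Big(\frac2\tau\int_0^\infty \big(w-R(w)\big)\,dw\Big)^{1/2}.$$
We prove this for planar flames at all times, and for curved unsteady flames in any dimension while the limiting front is smooth. The error bounds do not depend on the ratio of $\tau$ to the chemical time. With an exact reaction substep, the Lie and Strang schemes give the right speed in the high activation energy limit if and only if this ratio tends to zero. Two simple modifications of the reaction substep remove this restriction and give schemes that converge uniformly in the activation energy.

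**Keywords.** Operator splitting, global error bounds, reaction-diffusion, traveling waves, combustion, free boundary problems

**AMS subject classifications.** 65M15, 65M12, 35K57, 35C07, 35R35, 80A25

## 1 Introduction

Reacting flow codes commonly advance transport and chemistry in separate substeps. The chemistry then reduces to independent ordinary differential equations, which are handed to a stiff solver, and the splitting time step $\tau$ is chosen far above the chemical time scales. The classical orders of the Lie and Strang formulas say little about this regime.

Order reduction for such steps was analyzed in [19] for linear systems and in [6] for nonlinear systems with fast and slow variables. Descombes, Duarte, Dumont, Laurent, Louvet and Massot [5] bounded the local errors for scalar nonlinear equations with steep gradients. They also computed traveling waves and a methane flame, for which they observed reduced global orders. Their bounds concern a single step and contain a factor $\exp(C\tau\|f'\|_\infty)$, where $f$ is the reaction term. Global bounds have since been obtained for the Allen–Cahn equation [13, 16], on time intervals comparable to the reaction time. It is also known that splitting can cause spurious ignition or extinction [14], and wrong front speeds in hyperbolic problems [12]. To our knowledge, no result gives the speed of a split premixed flame with unresolved chemistry, or identifies the equation that the scheme then approximates.

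We answer both questions for the equidiffusional flame model
$$\partial_t w=\Delta w-f(w),\qquad x\in\mathbb R^N,\ t>0. \tag{1}$$
Here $w$ is the fuel mass fraction and $1-w$ the reduced temperature. At high activation energy $f(w)=\varepsilon^{-1}g(w/\varepsilon)$, where $1/\varepsilon$ is the Zeldovich number and $\varepsilon^2$ the chemical time. As $\varepsilon\to0$, the speed of planar flames tends to the Zeldovich–Frank-Kamenetskii value [23, 3]
$$p=\Big(2\int_0^\infty f(w)\,dw\Big)^{1/2}, \tag{2}$$
and curved flames are described by the free boundary problem [4]
$$\partial_t w=\Delta w\ \text{ in }\{w>0\},\qquad |\nabla w|=p\ \text{ on }\partial\{w>0\}. \tag{3}$$

Our main result is that splitting replaces $f$ in (2) by $(\mathrm{Id}-R)/\tau$, where $R$ is the reaction substep, and changes nothing else at leading order. This holds for every value of $\tau/\varepsilon^2$, and it has two consequences.

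- If the chemistry is integrated exactly, the numerical flame is too slow by an explicit factor $\sqrt{\Phi(\tau/\varepsilon^2)}$. Thus $\tau\ll\varepsilon^2$ is necessary and sufficient, although the local errors tend to zero for any $\varepsilon,\tau\to0$.
- If the chemistry is integrated by one backward Euler step on the energy-minimizing branch, or exactly after an explicit rescaling, the factor is one. The global error is then $O(\varepsilon+\sqrt\tau)$ up to logarithms, with no relation between $\tau$ and $\varepsilon$.

Several ingredients come from earlier work. Splitting schemes are monotone recursions in the sense of [22, 15], and for bistable recursions the area between the graph of the map and the diagonal is known to give the sign of the speed [21]. Rounding strict barriers of (3) with one-dimensional profiles is standard for (1) [11, 10], and Itô's formula for the signed distance is used as in [8]. A convergence rate for the high activation energy limit, with a front-following scheme, is the subject of [9]. The new point is the construction of traveling profiles for the split problem, together with the evaluation of their slope uniformly in the stiffness.

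In Section 2 we analyze the reaction layer of the scheme. Section 3 treats planar flames. Section 4 treats curved unsteady flames and draws the consequences for the time step. The remaining Lie and Strang formulas are covered in Appendix A.

## 2 Analysis of the reaction layer in the non-asymptotic regime

### 2.1 Reaction substeps

Let $X^t=e^{t\Delta}$, and let $Y^t$ be the flow of $w'=-f(w)$. We study the recursion
$$w^{n+1}=R(X^\tau w^n),\qquad t_n=n\tau, \tag{4}$$
which is a Lie scheme when $R=Y^\tau$.

A function is called unimodal if its superlevel sets are intervals. We call $R:[0,\infty)\to[0,\infty)$ *admissible* if $R(w)\le w$, the ratio $R(w)/w$ is nondecreasing, and $\rho(w)=w-R(w)$ is unimodal with
$$0<m:=\int_0^\infty\rho(w)\,dw<\infty .$$
Such a map is nondecreasing, so (4) preserves order. It may be discontinuous. We set
$$p_R=\sqrt{2m/\tau}.$$
A number $\delta\in(0,1/4]$ is a *width* of $R$ if
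$$\rho\le\delta m\ \text{ on }[\delta,\infty),\qquad \int_\delta^\infty\rho(w)\,dw\le\delta m. \tag{5}$$
Since $\rho(w)\le w$, this implies $m\le\delta^2$.

We assume that $f\ge0$ is Lipschitz and unimodal, that $f(0)=0$, that $0<p<\infty$, and that $f(w)/w$ is nonincreasing. The last condition means that the rate constant increases with temperature. Fix $w_*$ with $f(w_*)>0$, and let $J(t)=f(Y^tw_*)$, $t\in\mathbb R$, be the heat release history of the homogeneous reactor.

**Theorem 1.** *For every $\tau>0$ the following maps are admissible.*

*(i) The exact substep $R=Y^\tau$. It satisfies*
$$p_R^2=p^2-\frac1\tau\int_0^\tau\|J(\cdot+s)-J\|_{L^2(\mathbb R)}^2\,ds, \tag{6}$$
*and $p_R$ decreases continuously and strictly from $p$ to $0$ as $\tau$ goes from $0$ to $\infty$.*

*(ii) The rescaled substep $R(w)=\lambda Y^\tau(w/\lambda)$, with $\lambda=p/p_{Y^\tau}$. It satisfies $p_R=p$.*

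*(iii) The proximal substep, where $R(w)$ is any minimizer over $v\ge0$ of*
$$\frac{(v-w)^2}{2\tau}+\int_0^vf .$$
*It satisfies $p_R=p$ and $\rho\le p\sqrt\tau$.*

*Proof.* (i) With $k(w)=f(w)/w$, the ratio $Y^\tau w/w=\exp(-\int_0^\tau k(Y^sw)\,ds)$ is nondecreasing. The map $t\mapsto Y^tw_*$ is a decreasing bijection from $\mathbb R$ onto $\{f>0\}$, so $J$ is unimodal. Hence $\rho(Y^tw_*)=\int_t^{t+\tau}J$ is unimodal too. Changing variables gives
$$m=\int_0^\tau\Gamma(s)\,ds,\qquad \Gamma(s)=\int_{\mathbb R}J(t)J(t+s)\,dt,\qquad \Gamma(0)=\int_0^\infty f=\frac{p^2}2 .$$
Formula (6) follows from $2\Gamma(0)-2\Gamma(s)=\|J(\cdot+s)-J\|_{L^2}^2$. The superlevel sets of $J$ are nested intervals, so $\Gamma$ is nonincreasing for $s\ge0$ by the layer cake formula. Also $\Gamma(s)<\Gamma(0)$ for $s>0$, and $\Gamma(\infty)=0$. The mean of $\Gamma$ on $[0,\tau]$ therefore decreases strictly to zero.

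(ii) The rescaling preserves admissibility and multiplies $m$ by $\lambda^2$.

(iii) Minimizers are nondecreasing in $w$ and satisfy $w=R+\tau f(R)$. Thus $R/w=1/(1+\tau k(R))$ is nondecreasing, and $\rho=\tau f(R)$ is unimodal. Let $e(w)$ be the minimum value, that is, the Moreau envelope. Taking $v=w$ shows that $e\le p^2/2$, whence $\rho\le p\sqrt\tau$ and $e(\infty)=p^2/2$. Since $e$ is locally Lipschitz with $e(0)=0$ and $e'=\rho/\tau$ almost everywhere, $m=\tau p^2/2$. ∎

### 2.2 Traveling profiles

Let $R$ be admissible with width $\delta$. We first enclose $R$ between two simpler maps.

The interval $I=\{\rho\ge m\}$ lies in $[m,\delta)$, and the integral of $\rho$ outside $I$ is at most $2\delta m$. Let $w_1<w_2$ be the endpoints of $I$, and put $\theta=w_1-m\ge0$. We have $R(w)\le w-m$ on $I$ and $R(w)>w-m$ for $w<w_1$. By monotonicity,
$$R(\theta+m)=\theta. \tag{7}$$
Define
$$S^-(w)=(R(w)-m)_+\ \text{ for } w<\delta^-:=\delta,$$
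$$S^+(w)=(R(\theta+w)-\theta)_+\ \text{ for } w<\delta^+:=w_2-\theta,$$
and $S^\pm(w)=w$ for $w\ge\delta^\pm$. Then
$$R(\theta+w)\le\theta+S^+(w)\ \ (w\ge0),\qquad R\ge S^-\ \text{on }[0,\delta),\qquad R\ge \mathrm{Id}-\delta m\ \text{on }[\delta,\infty). \tag{8}$$

Let $S$ be either map, let $\delta_S\in(m,\delta]$ be the corresponding $\delta^\pm$, and put $\sigma=\mathrm{Id}-S$. Below $\delta_S$, the function $\sigma(w)$ equals $\min(w,\rho(w)+m)$ or $\min(w,\rho(\theta+w))$. In both cases $\sigma(w)/w$ is nonincreasing, and
$$\min(w,m)\le\sigma(w)\le w\ \ (w<\delta_S),\qquad \sigma=0\ \text{on }[\delta_S,\infty),\qquad \Big|\int_0^\infty\sigma-m\Big|\le2\delta m. \tag{9}$$

For $a\in\mathbb R$ and functions of one variable we write
$$K_aQ(x)=(X^\tau Q)(x+a\tau),\qquad e_a(x)=\frac{1-e^{-ax}}a,\qquad e_0(x)=x .$$
A wave $Q(x-at_n)$ solves (4), with $S$ in place of $R$, exactly when $Q=S(K_aQ)$.

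**Theorem 2.** *There are absolute positive constants $\delta_0,\chi_0,c,C$ with the following property. Let $\delta\le\delta_0$, $S=S^\pm$, and $\chi:=|a|\delta/p_R\le\chi_0$. Then there are a nondecreasing function $Q$ and numbers $q$ and $x_-<x_+$ such that, with $P=K_aQ$, one has $Q=S(P)$ and:*

*(i) $|q/p_R-1|\le C(\delta+\chi)$;*

*(ii) $Q=0$ on $(-\infty,x_-]$, $P(x_-)=m$, $P(x_+)=\delta_S$, and $|x_\pm|\le C\delta|\log\delta|/p_R$;*

*(iii) $|Q(x)-q\,e_a(x)|\le C\delta\, e^{-(x-x_+)/\sqrt\tau}$ for $x\ge x_+$;*

*(iv) $P'\ge c\,\tau^{-1/2}\min(P,m)$ on $(-\infty,x_+]$, and $P'\ge \frac q3e^{-ax}$ on $[x_+,\infty)$.*

*Proof.* Rescale $x$ so that $\tau=1$. Then $p_R=\sqrt{2m}$ and $|a|\le\sqrt2\chi\le1/2$. Let
$$k_t(y)=(4\pi t)^{-1/2}e^{-(y-at)^2/4t},\qquad K^tQ(x)=\int k_t(y)Q(x+y)\,dy,$$
so that $K:=K^1=K_a$. For $t\le1$ we have $k_t\le t^{-1/2}e^{a^2/4}k_1$. Hence
$$\int_0^1k_t\,dt\le3k_1. \tag{10}$$

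*Step 1: existence.* Fix $l>0$ and put $A_*=2m/\int_l^\infty k_1$. Consider pairs $(Q,A)$, where $0\le A\le A_*$ and $Q:(0,l)\to[0,A]$ is nondecreasing. They form a compact convex subset of $L^1(0,l)\times\mathbb R$. Extend $Q$ by $0$ on the left and by $A$ on the right. Let $A'$ be the point of $[0,A_*]$ closest to $A+m-KQ(0)$, and let $Q'=\min(A',S(KQ))$ on $(0,l)$.

The map $(Q,A)\mapsto(Q',A')$ is continuous. Indeed, either $KQ\equiv0$ and $S$ is continuous at $0$, or $KQ$ is strictly increasing and meets the jumps of $S$ at countably many points only. Schauder's theorem gives a fixed point.

If $A=0$, then $A'>0$. If $A=A_*$, then $KQ(0)\ge2m$ and $A'<A_*$. So the fixed point has $0<A<A_*$, and therefore $KQ(0)=m$. Since $S(KQ)\le A$, and $S=0$ on $[0,m]$, we get $Q=S(KQ)$ on $(-\infty,l)$.

For $x<l$ we have $cQ(x+1)\le KQ(x)\le Q(x)+\delta$, and $Q$ is constant beyond $l$. Thus $Q\le Ce^{Cx}$ uniformly in $l$. Let $l\to\infty$, using Helly's theorem and dominated convergence. The limit $Q$ vanishes for $x\le x_-:=0$, and $P=KQ$ is smooth and strictly increasing with $P(x_-)=m$. We have $Q=S(P)$ almost everywhere, and we take this as the pointwise definition of $Q$.

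*Step 2: the time average.* Put
$$r=P-Q=\sigma(P),\qquad U=\int_0^1K^tQ\,dt,\qquad F(x)=\int_{-\infty}^xr .$$
Since $\partial_tK^t=(\partial_x^2+a\partial_x)K^t$, we have $U''+aU'=r$. The functions $P$, $U$ and $U'$ decay faster than any exponential at $-\infty$. Hence
$$U'+aU=F,\qquad U'(x)=\int_{-\infty}^xe^{-a(x-y)}r(y)\,dy. \tag{11}$$
Applying (10) to $Q$ and to the measure $dQ$ gives
$$U\le3P,\qquad U'\le3P'. \tag{12}$$
If $P<\delta_S$ everywhere, then $r\ge m$ on $(x_-,\infty)$. Then $F\to\infty$ while $U$ stays bounded, which contradicts (11). So $P(x_+)=\delta_S$ for some $x_+$, and $r=0$ beyond $x_+$. We define $q=\int r$.

*Step 3: comparison of $P$ and $U$.* We have $K^tQ\ge Q\int_0^\infty k_t\ge Q/4$ for $t\le1$. By (11), $Q\le4U=O(xe^{x/2})$ at $+\infty$. The transforms $\hat v(\omega)=\int e^{-\omega x}v\,dx$ of $Q$, $P$ and $U$ therefore converge on $\operatorname{Re}\omega=3/4$. The operator $K^t$ multiplies them by $e^{tz}$, where $z=\omega^2+a\omega$. Thus $\hat r=(e^z-1)\hat Q$, and
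$$\hat P-\hat U=\psi(z)\,\hat r,\qquad \psi(z)=\frac{e^z}{e^z-1}-\frac1z .$$
The poles of $\psi$ are the nonzero multiples of $2\pi i$.

Let $|\operatorname{Re}\omega|\le1$ and $\xi=\operatorname{Im}\omega$. Then $\operatorname{Re}z\le\frac32-\xi^2$ and $|\operatorname{Im}z|\le\frac52|\xi|$. In particular $|\operatorname{Im}z|\le4$ whenever $\operatorname{Re}z\ge-1$, so $z$ stays away from the poles. Uniformly for $|a|\le1/2$,
$$|\psi(z)|\le\frac C{1+\xi^2},\qquad |\psi'(z)|\le\frac C{(1+\xi^2)^2}. \tag{13}$$
Shifting the contour to $\operatorname{Re}\omega=\pm1$ shows that $\psi(z)$ is the transform of a function $\kappa$ with $|\kappa(x)|\le Ce^{-|x|}$. Consequently
$$P-U=\kappa*r,\qquad |P-U|\le Cq\,e^{-(x-x_+)_+}. \tag{14}$$

*Step 4: the slope.* The substitution $w=P(x)$ and (11) give
$$\int_0^\infty\sigma(w)\,dw=\int rP'\,dx=\frac{q^2}2-a\int rU\,dx+\int r\,(\kappa*r)'\,dx .$$
On the support of $r$ we have $0\le U\le3\delta$, so the second term is at most $3|a|\delta q$ in absolute value.

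The last term is real. By Plancherel's formula it equals
$$-\frac1{2\pi}\int\xi\,\operatorname{Im}\psi(-\xi^2+ia\xi)\,|\hat r(i\xi)|^2\,d\xi .$$
Since $\psi$ is real on the real axis, (13) gives $|\operatorname{Im}\psi(-\xi^2+ia\xi)|\le C|a\xi|(1+\xi^2)^{-2}$. Also $|\hat r(i\xi)|\le q$. The last term is therefore $O(|a|q^2)$. With (9) we obtain
$$\Big|\frac{q^2}2-m\Big|\le2\delta m+C\chi\,(q\sqrt m+q^2),$$
which proves (i). In particular $q\le C\delta$, and $|aU|\le q/4$ on $(-\infty,x_+]$ if $\chi_0$ is small.

*Step 5: shape and thickness.* On $[x_+,\infty)$ we have $U'+aU=q$, with $0\le U(x_+)\le3\delta$. Hence $U=q\,e_a(x-x_0)$ there, for some $x_0$ with $0\le x_+-x_0\le C\delta/q$. Translate so that $x_0=0$. Since $Q=P$ on $[x_+,\infty)$, (iii) follows from (14).

Choose $y_1$ with $F(y_1)=q/2$. On $[y_1,x_+]$ we have $U'\ge q/4$, so $x_+-y_1\le12\delta/q$. The mass of $r$ on this interval is $q/2$. At some point of it, therefore, $r/P\ge\gamma^2:=q^2/(24\delta^2)$. As $r/P$ is nonincreasing, $r\ge\gamma^2P$ on $(-\infty,y_1]$.

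Suppose that $r\ge r_0$ on $(x,x')$ and $|a|(x'-x)\le1$. Then (11) and (12) give
$$P(x')\ge r_0(x'-x)^2/18. \tag{15}$$
Taking $x'=x+6/\gamma\le y_1$ and $r_0=\gamma^2P(x)$, we find $P(x')\ge2P(x)$. So $P\le\delta^2$ to the left of $y_1-C\delta|\log\delta|/q$.

Next take $x=x_-$, $x'=x_-+5\delta/\sqrt m$ and $r_0=m$. Then either $x'>x_+$ or $P(x')>\delta^2$. In both cases $x_+-x_-\le C\delta|\log\delta|/q$, which proves (ii).

It remains to prove (iv). On $[x_+,\infty)$ it follows from (12). On $[x_-+1,x_+]$ we have $P'\ge U'/3\ge m/6$ by (11). For $x\le x_-+1$, write
$$P(x)=\int_{[x_-,\infty)}\Big(\int_{y-x}^\infty k_1\Big)\,dQ(y),\qquad P'(x)=\int_{[x_-,\infty)}k_1(y-x)\,dQ(y).$$
Since $\int_s^\infty k_1\le Ck_1(s)$ for $s\ge-1$, we get $P'\ge cP$ there. ∎

The cancellation in Step 4 is what makes the result uniform. When $R$ is far from the identity, $P'-U'$ can be as large as $U'$ in the reaction layer. Its contribution to $\int rP'$ nevertheless vanishes for $a=0$, and is small for small $\chi$.

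## 3 Application to traveling waves

Let $N=1$, with burnt gas on the left and fresh mixture on the right. As usual in flame theory, the reaction is switched off at low temperature, say for $w\ge1/2$. If an admissible map of small width $\delta$ is replaced by the identity on $[1/2,\infty)$, it remains admissible. The number $2\delta$ is then a width, and $p_R$ changes by a factor $1+O(\delta)$.

**Theorem 3.** *There are absolute positive constants $\delta_1$ and $C$ with the following property. Let $\tau>0$ be arbitrary. Let $R$ be admissible with width $\delta\le\delta_1$, and let $R(w)=w$ for $w\ge1/2$. Let $w^0:\mathbb R\to[0,1]$ be measurable, with limits $0$ at $-\infty$ and $1$ at $+\infty$. Then there is $L$ such that, for all $n\ge1$,*
$$w^n(x)\le C\delta\quad\text{for } x\le(1-C\delta)\,p_R\,t_n-L,$$
$$w^n(x)\ge1-C\delta\quad\text{for } x\ge(1+C\delta)\,p_R\,t_n+L .$$

*Proof.* We use Theorem 2 with $a=(1\pm C_1\delta)p_R$, so that $\chi\le2\delta$. Here $C_1$ is a large absolute constant.

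For the upper bound take $S^+$ and $a=(1-C_1\delta)p_R$. By (i) and (iii), $Q(\infty)=q/a>1$. Put $W^n(x)=\theta+Q(x-at_n+L)$. By (8), $R(X^\tau W^n)\le W^{n+1}$. Near $-\infty$ we have $X^\tau w^0\le m$, so $w^1\le\theta$ there by (7). Hence $w^1\le W^1$ for large $L$, and $w^n\le W^n$ for all $n\ge1$. The first claim follows because $\theta+Q\le\delta$ to the left of $x_+$.

For the lower bound take $S^-$ and $a=(1+C_1\delta)p_R$, so that $1-C\delta\le Q(\infty)=q/a<1$. Put $b=5\delta p_R$ and $W^n(x)=Q(x-(a+b)t_n-L)$. For large $L$ we have $W^0\le w^0$. The inequality $W^{n+1}\le R(X^\tau W^n)$ is equivalent to
$$Q(y)\le R(v),\qquad v=P(y+b\tau),\qquad y\in\mathbb R .$$
If $y<x_+$, it follows from (8). If $y\ge x_+$ and $v\ge1/2$, then $R(v)=v\ge P(y)=Q(y)$.

Finally let $y\ge x_+$ and $v<1/2$. On $[y,y+b\tau]$, (iii) gives $q\,e_a(x)\le1/2+C\delta$, so $e^{-ax}\ge1/3$. By (iv), $P'\ge p_R/10$ on that interval. Thus $v\ge Q(y)+\delta m$, and (8) applies again. Hence $W^n\le w^n$ for all $n$, which gives the second claim. ∎

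The numerical flame thus travels at speed $p_R(1+O(\delta))$ for all time. A relative deviation of order $\delta$ is already present without splitting: for $f(w)=kw\mathbf 1_{\{w<\delta\}}$, the exact flame speed is $p/\sqrt{1-\delta}$.

## 4 Application to the dynamics of premixed flames

### 4.1 Curved and unsteady flames

By a *classical solution* of (3) on $[0,T]$ we mean $w=\varphi_+$, where $\varphi$ is smooth and bounded with all its derivatives on $\mathbb R^N\times[0,T]$. We require that $\varphi(\cdot,t)$ has zeros for each $t$, and that
$$\inf\,(|\varphi|+|\nabla\varphi|)>0,\qquad \partial_t\varphi=\Delta\varphi\ \text{ on }\{\varphi\ge0\},\qquad |\nabla\varphi|=p\ \text{ on }\{\varphi=0\}.$$
The front may advance or recede. For the local existence of smooth solutions see [1, 2].

**Theorem 4.** *Let $w=\varphi_+$ be a classical solution of (3). There are positive constants $\ell_0$ and $C$, depending only on $\varphi$, with the following property. Let $\tau>0$, let $R$ be admissible with width $\delta$, and suppose that*
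$$\ell:=\delta|\log\delta|+|p_R-p|\le\ell_0 .$$
*Then the scheme (4) with $w^0=w(\cdot,0)$ satisfies*
$$\max_{t_n\le T}\|w^n-w(\cdot,t_n)\|_\infty\le C\ell .$$

*Proof.* Constants depend only on $\varphi$, and $\ell_0$ is decreased when necessary. Since $p_R$ is close to $p$, the numbers $m$ and $\tau$ are comparable, and $\tau\le C\delta^2$.

*Step 1: outer barriers.* Let $H=\partial_t-\Delta$. There is $C_0$ such that $|H\varphi|\le C_0(-\varphi)_+$ everywhere, and $\big||\nabla\varphi|-p\big|\le C_0|\varphi|$ where $|\varphi|$ is small. For a small $\eta\ge\ell$, chosen below, put
$$\varphi^\pm=\varphi\pm\eta\zeta,\qquad \zeta=e^{\Lambda t-\mu\varphi},\qquad \mu=2(C_0+4)/p .$$
We have $H\zeta=(\Lambda-\mu H\varphi-\mu^2|\nabla\varphi|^2)\zeta$, and we fix $\Lambda>0$ so that $H\zeta\ge(C_0+1)\zeta$.

On $\{\varphi^\pm=0\}$ we have $|\varphi|=\eta\zeta$, $\zeta\ge1/2$ and $|\nabla\varphi|\ge p/2$. Since $\nabla\varphi^\pm=(1\mp\mu\eta\zeta)\nabla\varphi$,
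$$2\eta\le\pm(p-|\nabla\varphi^\pm|)\le C_1\eta\qquad\text{on }\{\varphi^\pm=0\}. \tag{16}$$
On $\{\varphi^\pm\ge0\}$ we have $(-\varphi)_+\le\eta\zeta$, so $\pm H\varphi^\pm\ge\eta\zeta\ge c\eta$. The functions $H\varphi^\pm$ are uniformly Lipschitz. By Duhamel's formula, wherever $\varphi^\pm(x,t+\tau)\ge0$,
$$\pm\big(\varphi^\pm(x,t+\tau)-X^\tau\varphi^\pm(\cdot,t)(x)\big)\ge c\eta\tau-C\tau^{3/2}\ge\delta m+\tau^2. \tag{17}$$

Let $d=d^\pm$ be the signed distance to $\{\varphi^\pm(\cdot,t)=0\}$, with the sign of $\varphi^\pm$. It is Lipschitz in $(x,t)$, and $|\varphi^\pm|$ is comparable to $\min(|d|,1)$. In a tube $\{|d|<2d_0\}$ it is smooth, and
$$|\nabla d|=1,\qquad |Hd|\le a_0,\qquad \varphi^\pm=|\nabla\varphi^\pm|(\bar x,t)\,d+O(d^2),$$
where $\bar x$ is the nearest zero. All these constants are independent of $\eta$.

*Step 2: inner barriers.* Apply Theorem 2 to $S^\pm$ with $a=\pm(a_0+1)$. Call the profiles $Q^\pm$, and write $q$ for the slope of the one under consideration. Put
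$$V^-=Q^-,\qquad V^+=\theta+Q^+(\cdot-\theta/q).$$
Let $L$ be a sufficiently large fixed multiple of $\ell$. The exponential in (iii) is then at most $\delta$ for $x\ge L/2$. By (i)–(iii), $|q-p|\le L$, the function $V^\pm$ is constant on $(-\infty,-L]$, and
$$|V^\pm(y)-qy|\le Cy^2\qquad(L\le y\le1). \tag{18}$$

By (iv), for either profile,
$$P(y)-P(y-\tau)\ge c\tau^{3/2}\ge\tau^2\quad(x_-\le y\le1),$$
$$P(y+\tau)-P(y)\ge c\tau\ge\delta m+\tau^2\quad(x_+\le y\le1/2).$$
We claim that, for all $y\le1/2$,
$$R\big(K_{a_0}V^+(y)+\tau^2\big)\le V^+(y),\qquad R\big((K_{-a_0}V^-(y)-\tau^2)_+\big)\ge V^-(y). \tag{19}$$
For the first inequality, note that $K_{a_0}Q^+(y)+\tau^2=P(y-\tau)+\tau^2\le P(\max(y,x_-))$, and use (8). For the second, note that $K_{-a_0}Q^-(y)=P(y+\tau)$. The claim is trivial for $y\le x_-$. For $x_-<y<x_+$ and for $y\ge x_+$, it follows from the second and the third inequality in (8), respectively.

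*Step 3: gluing.* Let $C_2=C_1+1$ and $M=5C_2$. Take $\eta=M'L$, where $M'$ is a large constant, and $b=4C_2\eta L/q$. For small $\ell$ we have $b\le L$. Define
$$Z^\pm=V^\pm(d\mp b),\qquad D=\pm(Z^\pm-\varphi^\pm).$$
By (16) and (18), for $2L\le d\le(M+1)L$,
$$D=Gd-4C_2\eta L+O(d^2),\qquad\text{with }\ \eta\le G\le C_2\eta .$$
If $M'$ is large, then $D<0$ for $2L\le d\le3L$, and $D>0$ for $ML\le d\le(M+1)L$. We may therefore set
$$W^+=\begin{cases}Z^+,& d\le3L,\\ \min(Z^+,\varphi^+),&2L\le d\le(M+1)L,\\ \varphi^+,& d\ge ML,\end{cases}$$
and define $W^-$ in the same way from $Z^-$ and $\varphi^-$, with a maximum in place of the minimum.

At every point, either $W^\pm=Z^\pm$ and $d\le ML$, or $W^\pm=\varphi^\pm$ and $d\ge3L$. We call $Z^\pm$, respectively $\varphi^\pm$, the *active* function at that point.

*Step 4: one time step.* We show that
$$R(X^\tau W^+(\cdot,t))\le W^+(\cdot,t+\tau),\qquad R(X^\tau W^-(\cdot,t))\ge W^-(\cdot,t+\tau). \tag{20}$$
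Let $B$ be a Brownian motion normalized by $X^sv(x)=\mathbb E\,v(x+B_s)$, and let $\mathcal A=\{\sup_{s\le\tau}|B_s|\le L/2\}$. Since $L\ge\delta|\log\delta|$ and $\tau\le C\delta^2$,
$$\mathbb P(\mathcal A^c)\le Ce^{-cL^2/\tau}\le\tau^5 .$$
The functions $W^\pm$ and $\varphi^\pm$ are bounded, and $V^\pm(y)\le Ce^{C|y|}$. By the Cauchy–Schwarz inequality, $\mathcal A^c$ contributes at most $\tau^2$ in total to each comparison below.

Fix $x$ and put $y=d(x,t+\tau)$. On $\mathcal A$ we have $|d(x+B_\tau,t)-y|\le L$. So at $(x+B_\tau,t)$, the function $W^+$ lies below, and $W^-$ lies above, the function that is active at $(x,t+\tau)$.

Suppose that $\varphi^\pm$ is active. Then (17) gives
$$X^\tau W^+(\cdot,t)(x)\le\varphi^+(x,t+\tau),\qquad X^\tau W^-(\cdot,t)(x)\ge\varphi^-(x,t+\tau)+\delta m .$$
Since $\varphi^-(x,t+\tau)\ge cL\ge\delta$, (20) follows from $R\le\mathrm{Id}$ and (8).

Suppose that $Z^\pm$ is active and $y\ge-d_0$. Apply Itô's formula to $d(x+B_s,t+\tau-s)$, up to the time when $|B|$ reaches $L/2$. As $|\nabla d|=1$, Lévy's theorem shows that the martingale part, continued after that time, is a one-dimensional Brownian motion $\beta$ with the same normalization as $B$. On $\mathcal A$,
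$$|d(x+B_\tau,t)-y-\beta_\tau|\le a_0\tau .$$
Since $V^\pm$ is nondecreasing,
$$X^\tau W^+(\cdot,t)(x)\le K_{a_0}V^+(y-b)+\tau^2,\qquad X^\tau W^-(\cdot,t)(x)\ge K_{-a_0}V^-(y+b)-\tau^2 ,$$
and (19) gives (20).

If $y<-d_0$, then $W^-(x,t+\tau)=0$, and $X^\tau W^+(\cdot,t)(x)\le\theta+\tau^2\le\theta+m$. So (20) follows from (7).

*Step 5: conclusion.* Where $d\le-2L$, we have $W^+=\theta$ and $W^-=0$. Where $-2L\le d\le ML$, both $W^\pm$ and $|\varphi^\pm|$ are at most $CL$, with $C$ independent of $M'$. Elsewhere $W^\pm=\varphi^\pm$. Also $\varphi^+\ge\delta\ge\theta$ wherever it is active. Hence
$$W^+\ge\max(\theta,\varphi^+-CL),\qquad W^-\le(\varphi^-+CL)_+,\qquad |W^\pm-w|\le C\eta .$$
Since $\zeta\ge c$, for $M'$ large we obtain
$$W^-\le(\varphi-L)_+\le w\le\max(\theta,\varphi+L)\le W^+. \tag{21}$$
Thus $W^-(\cdot,0)\le w^0\le W^+(\cdot,0)$. By (20) this order holds at every $t_n\le T$, and the theorem follows. ∎

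### 4.2 The high activation energy limit

Let $f(w)=\varepsilon^{-1}g(w/\varepsilon)$, where $g$ satisfies the assumptions of Section 2.1. We consider two cases:

(a) $g=0$ on $[1,\infty)$;

(b) the Arrhenius law $g(s)=\frac12se^{-s}$, for which $p=1$.

The constant $p$ does not depend on $\varepsilon$. Let $y_h$ be the time-$h$ flow of $y'=-g(y)$, and put
$$h=\frac\tau{\varepsilon^2},\qquad \Phi(h)=\frac2{p^2h}\int_0^\infty\big(s-y_h(s)\big)\,ds .$$
Then $Y^\tau w=\varepsilon y_h(w/\varepsilon)$. By Theorem 1, $\Phi$ decreases continuously and strictly from $\Phi(0)=1$ to $0$. Speeds of planar flames are understood in the sense of Theorem 3.

**Corollary 1.** *Let $R=Y^\tau$, $\tau\le1$ and $\varepsilon\to0$. Planar numerical flames travel at speed*
$$p\sqrt{\Phi(\tau/\varepsilon^2)}\,\big(1+O(\varepsilon|\log\varepsilon|)\big),$$
*uniformly in $\tau$. This speed tends to $p$ if and only if $\tau/\varepsilon^2\to0$. If $\tau/\varepsilon^2\to h_0<\infty$, the scheme converges to any classical solution of (3), with $p$ replaced by $p\sqrt{\Phi(h_0)}$, from whose initial value it is started. For the Arrhenius law,*
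$$\Phi(h)=1-\frac{h^2}{648}+o(h^2)\quad(h\to0),\qquad \Phi(h)\sim\frac{\log^2h}h\quad(h\to\infty).$$

*Proof.* We have $m=\tau p^2\Phi(h)/2$, so $p_R=p\sqrt{\Phi(h)}$. In case (a), $\varepsilon$ is a width. In case (b), the differential equation gives
$$y_h(s)\le s\exp(-he^{-s}/2),\qquad s-y_h(s)\le h\,g(s-1), \tag{22}$$
the second bound being valid when $s\ge2$ and $hg(s-1)\le1$. Moreover $h\Phi(h)$ is increasing, so $\Phi(h)\ge c/(1+h)$ in both cases. It follows from the second bound in (22) that
$$\delta=C\varepsilon\log\frac{2+h}\varepsilon \tag{23}$$
satisfies (5). For $\tau\le1$ this is $O(\varepsilon|\log\varepsilon|)$, and Theorems 3 and 4 apply.

The expansion at $h=0$ follows from (6) for the nonlinearity $g$, since $\|J'\|_{L^2}^2=\int gg'^2=1/216$. For large $h$ and fixed $\gamma\in(0,1)$, (22) shows that $y_h(s)=o(s)$ uniformly on $s\le(1-\gamma)\log h$. It also shows that the range $s\ge(1+\gamma)\log h$ contributes $o(1)$ to $\int(s-y_h)$. This integral is therefore equivalent to $\frac12\log^2h$. ∎

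**Corollary 2.** *Let $R$ be the rescaled or the proximal substep of Theorem 1, and let $\nu=\varepsilon+\sqrt\tau$ be small. No relation between $\varepsilon$ and $\tau$ is assumed. Then planar numerical flames travel at speed $p(1+O(\nu|\log\nu|))$.*

*Let $w$ be a classical solution of (3). Let $w_\varepsilon$ solve (1), and let $w^n$ solve (4), both with initial value $w(\cdot,0)$. Then*
$$\max_{t_n\le T}\Big(\|w^n-w(\cdot,t_n)\|_\infty+\|w^n-w_\varepsilon(\cdot,t_n)\|_\infty\Big)\le C\nu\log^2\nu ,$$
*with $C$ independent of $\varepsilon$ and $\tau$. In case (a), one logarithm can be dropped from each bound. In both cases,*
$$\lim_{\tau\to0}\ \sup_{0<\varepsilon\le1}\ \max_{t_n\le T}\|w^n-w_\varepsilon(\cdot,t_n)\|_\infty=0 .$$

*Proof.* For both substeps $p_R=p$, so we only need a width.

For the proximal substep, $\rho=\tau f(R)$ and $R(w)\ge w-p\sqrt\tau$. So $p\sqrt\tau+\varepsilon$ is a width in case (a), and $p\sqrt\tau+C\varepsilon|\log\varepsilon|$ is one in case (b).

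The rescaled substep is $\varepsilon'y_h(\cdot/\varepsilon')$, with $\varepsilon'=\varepsilon/\sqrt{\Phi(h)}$. In case (a), $\varepsilon'\le C\varepsilon\sqrt{1+h}\le C\nu$ is a width. In case (b), Corollary 1 gives $\varepsilon'\le C\nu/\log(2+h)$. Then (23), with $\varepsilon'$ in place of $\varepsilon$, gives a width of at most $C\nu|\log\nu|$.

Theorems 3 and 4 now give the speed and the bound on $w^n-w$. For fixed $\varepsilon$, the function $f$ is Lipschitz and the scheme converges to $w_\varepsilon$ as $\tau\to0$. Passing to the limit in the bound on $w^n-w$ bounds $w_\varepsilon-w$, and hence $w^n-w_\varepsilon$. The last claim follows because this classical convergence is uniform for $\varepsilon$ bounded away from zero. ∎

The rescaled substep is the exact flow of $\lambda f(\cdot/\lambda)$. It can be computed with the same stiff solver, after one scalar has been obtained from the homogeneous reactor. For fixed $\varepsilon$, (6) gives $\lambda=1+O(\tau^2)$, so Strang splitting keeps its formal second order in the resolved regime.

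At the other extreme, the proximal substep tends as $\varepsilon\to0$ to
$$R(w)=w\,\mathbf 1_{\{w>p\sqrt\tau\}} .$$
This map is admissible, with $p_R=p$ and width $2p\sqrt\tau$. By Theorem 4, alternating the heat flow with this threshold solves (3) with error $O(\sqrt\tau\,|\log\tau|)$. It is an analogue for flames of the threshold scheme for mean curvature flow [17, 7]. For this map and $a=0$, the identity $m=q^2\tau/2$ behind Step 4 of Theorem 2 reduces to Spitzer's formula for the mean ladder height of a Gaussian random walk [18].

## 5 Concluding remarks

For a thin flame, the global effect of splitting is governed by one number, the area between the graph of the reaction substep and the diagonal. Exact integration of the chemistry makes this area too small, by the amount given in (6). A more accurate chemical solver therefore cannot restore the flame speed, whereas an admissible substep with the right area and a small width does.

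The analysis is limited to one-step chemistry, unit Lewis number, constant density and exact diffusion substeps. For curved flames it stops at the first singularity of the front. With differential diffusion or detailed chemistry, as in the methane flame of [5], the comparison principle is lost and the reaction substep depends on several variables. Whether a comparable formula holds there remains open.

## A The other Lie and Strang formulas

Theorems 3 and 4, and their corollaries, also hold for the other Lie formula and for both Strang formulas [20]. Here $Y^t$ may be the exact flow or the rescaled one. With $\mathcal R=Y^\tau X^\tau$,
$$(X^\tau Y^\tau)^n=X^\tau\,\mathcal R^{n-1}\,Y^\tau,$$
$$(X^{\tau/2}Y^\tau X^{\tau/2})^n=X^{\tau/2}\,\mathcal R^{n-1}\,Y^\tau X^{\tau/2},$$
$$(Y^{\tau/2}X^\tau Y^{\tau/2})^n=Y^{\tau/2}X^\tau\,\mathcal R^{n-1}\,Y^{\tau/2}.$$
So only the first and last substeps have to be examined. We use that $0\le v-Y^tv\le\delta$ for $t\le\tau$.

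In Theorem 3, the first substeps preserve the assumptions on $w^0$. The last ones change only $C$ and $L$.

In Theorem 4, the last substeps and the shift by one time step add $O(\delta+\sqrt\tau)$ to the error, because $w$ is Lipschitz. It remains to check that the modified initial value lies between $(\varphi-L)_+$ and $\max(\theta,\varphi+L)$, as required by (21).

This is clear for $Y^tw(\cdot,0)$. For $Y^\tau X^{\tau/2}w(\cdot,0)$, the estimate $|X^{\tau/2}w-w|\le C\sqrt\tau$ gives the lower bound everywhere, and the upper bound where $\varphi\ge-L/2$. Where $\varphi<-L/2$, the fuel is at distance at least $cL$. There $X^{\tau/2}w\le\tau^2\le m$, and (7) gives $Y^\tau X^{\tau/2}w\le\theta$.
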